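\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Loop crystals and loop metals: exact ground states of electrons in the Coulomb phase}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Electrons coupled by double exchange to ice-rule spins move along magnetic loops. Which loops do they select at zero temperature, and can the resulting state conduct? The phase diagram proposed by Jaubert, Piatecki, Haque and Moessner rests on a Maxwell construction which leaves out the constraints of the lattice. We include these constraints through exact sum rules.
On the checkerboard lattice, this gives the ground-state energy at every electron density $\rho$. Above $\rho=3/8$, the insulating crystal of octagons coexists with a metal made of hexagons and straight infinite chains, which fills the system from $\rho_c\simeq0.4806$ to half filling.
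On the pyrochlore lattice, the maximal density of loops is exactly $1/8$. We obtain exact ground states at four of the five densities where loop crystals had been predicted: a crystal of loops of length 12 at $\rho=1/4$, and metals of rings and chains in intervals around $1/6$, $3/8$ and $1/2$.
At half filling, every ground state on either lattice has a quarter of its sites on straight conducting channels.
\end{abstract}

\maketitle

\section{Introduction}

Mobile charges can lift the degeneracy of a frustrated magnet, but it is rarely possible to say exactly which state they choose. Their energy is a non-local function of the spins, and exponentially many spin configurations compete.

The Coulomb phase~\cite{Henley} of the checkerboard and pyrochlore lattices offers a simple setting for this question. Its parallel spins form fully packed loops,~\cite{JHM} to which a strong Hund coupling confines the electrons. Jaubert, Piatecki, Haque and Moessner~\cite{JPHM} derived a phase diagram for this model by a Maxwell construction in which loops of any length may be combined freely. It predicts crystals of short loops, and mixtures of them. They showed that the checkerboard realizes the prediction for $\rho\le3/8$ but not beyond. On the pyrochlore they constructed ground states up to $\rho=1/12$. They left open the remaining densities, and the question of whether the lattice can force the appearance of infinite loops.

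Related work has treated ice-rule Falicov-Kimball models~\cite{IUM} and a kagome Kondo lattice, where simulations and variational calculations find phases of chains and of hexagons.~\cite{IM} Coverings of the pyrochlore by hexagons have been studied for Heisenberg magnets,~\cite{Lee,Schafer} where no ice rule is imposed. To our knowledge, the problems posed in Ref.~\onlinecite{JPHM} have remained open.

Our starting point is that a short loop forces straight pieces onto the loops around it. Charging it for these pieces turns the Maxwell construction into a sharper lower bound, which we saturate with explicit states. Such regrouping of the energy is a standard tool for classical ground states,~\cite{HS} and counting arguments for hexagons in pyrochlore ice appear in Ref.~\onlinecite{HH}.

\subsection{Summary and overview}

Let $\varepsilon(\rho)$ be the ground-state hopping energy per site in the thermodynamic limit, in units of $t$. Since $\varepsilon(\rho)=\varepsilon(1-\rho)$, we take $\rho\le1/2$. For the checkerboard we prove
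\begin{equation}
\varepsilon(\rho)=
\begin{cases}
-2\rho, & 0\le\rho\le\frac14,\\[2pt]
-\frac12-2(\sqrt2-1)\left(\rho-\frac14\right), & \frac14\le\rho\le\frac38,\\[2pt]
-\frac{1+\sqrt2}{4}-2\left(\rho-\frac38\right)\cos k_c, & \frac38\le\rho\le\rho_c,\\[2pt]
-\frac12-\frac{1}{2\pi}\cos4\pi\rho, & \rho_c\le\rho\le\frac12,
\end{cases}
\label{eq:main2}
\end{equation}
where $k_c\simeq1.32742$ and $\rho_c\simeq0.48063$ are defined by
\begin{equation}
\sin k_c-k_c\cos k_c=\frac\pi2(\sqrt2-1),\qquad \rho_c=\frac38+\frac{k_c}{4\pi}.
\label{eq:kc}
\end{equation}
The first two lines of Eq.~\eqref{eq:main2} are those of Ref.~\onlinecite{JPHM}. The last two complete the phase diagram.

For the pyrochlore we prove
\begin{equation}
\varepsilon(\rho)=
\begin{cases}
-2\rho, & 0\le\rho\le\frac18,\\[2pt]
-\frac14+\frac1{2\pi}\cos4\pi\rho, & \frac18\le\rho\le\frac{13}{72},\\[2pt]
-\frac{1+\sqrt3}{6}, & \rho=\frac14,\\[2pt]
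-\frac{1+\sqrt2}{6}-\frac{2}{3\pi}\sin\left(3\pi\rho-\frac{3\pi}4\right), & \rho\text{ in an interval around }\frac38,\\[2pt]
-\frac12-\frac1{2\pi}\cos4\pi\rho, & \frac{27}{56}\le\rho\le\frac12 .
\end{cases}
\label{eq:main3}
\end{equation}
The other pyrochlore densities are not solved here. The values $13/72$ and $27/56$ are limits of the proof, and are not claimed to be phase boundaries.

Section~\ref{sec:model} sets up the lower bound, and Section~\ref{sec:constraints} derives the geometric constraints which enter it. Section~\ref{sec:PD} constructs the states that saturate it. In Section~\ref{sec:channels} we show that conducting channels are present in all ground states near half filling. The elementary inequalities we need are proved in the Appendix.

\section{The system and its loop energetics}\label{sec:model}

\subsection{The model}

We consider Ising spins $S_i=\pm1$ and electrons with the Hamiltonian~\cite{JPHM}
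\begin{equation}
\mathcal H=J\sum_{\langle ij\rangle}S_iS_j-t\sum_{\langle ij\rangle,\alpha}\left(c^\dagger_{i\alpha}c_{j\alpha}+\mathrm{h.c.}\right)-J_h\sum_iS_i\,(n_{i\uparrow}-n_{i\downarrow}),
\end{equation}
in the limit $t\ll J_h\ll J$. We set $t=1$ and drop the constant exchange energies. There are $N$ sites and $N_e=\rho N$ electrons.

The sites are the edges of a premedial lattice, which is square for the checkerboard and diamond for the pyrochlore. From now on, ``edge'' and ``vertex'' refer to this lattice. We color each edge red or blue according to its spin. The ice rule requires two edges of each color at every vertex, so that every vertex lies on one red and one blue loop.

A loop has even length $\ell$ and provides the levels $-2\cos(2\pi j/\ell)$, $j=0,\dots,\ell-1$, each holding at most one electron. We call loops of length 4, 6 and 8 squares, hexagons and octagons, whatever their shape. The number of loops of length $\ell$ is $N_\ell$.

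Samples are periodic, with $N=4L^2$ or $16L^3$. We let $L\to\infty$ through multiples of 12, so that all states constructed below fit. The lower bounds hold for any large $L$. A loop is either \emph{contractible} or \emph{winding}, and a winding loop has $\ell\ge2L$. Geometric arguments are made in the periodically repeated configuration. A \emph{chain} is a perfectly straight winding loop.

\subsection{The gain of a loop}

We write the chemical potential as $\mu=-2\cos k$, with $k=\pi\nu$ and $0\le\nu\le1/2$. An infinite chain then has filling $\nu$ and grand potential $-\gamma$ per site, where
\begin{equation}
\gamma=\frac2\pi(\sin k-k\cos k).
\end{equation}
A loop of length $\ell$ minimizes its grand potential with $n_\ell=2\lfloor\ell\nu/2\rfloor+1$ electrons. We write the minimum as $-\ell\gamma-\delta_\ell$, which defines the \emph{gain}
\begin{equation}
\delta_\ell=\frac{2\sin(\pi n_\ell/\ell)}{\sin(\pi/\ell)}-2n_\ell\cos k-\ell\gamma .
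\label{eq:delta}
\end{equation}
For $\theta=\pi n_\ell/\ell$, concavity gives $\sin\theta\le\sin k+(\theta-k)\cos k$. Hence
\begin{equation}
\delta_\ell\le f_\ell\,\sin\frac{\pi n_\ell}{\ell}\le f_\ell,\qquad f_\ell=\frac{2}{\sin(\pi/\ell)}-\frac{2\ell}{\pi}.
\label{eq:f}
\end{equation}
The Taylor coefficients of $1/\sin x-1/x$ are non-negative, so $\ell f_\ell$ decreases with $\ell$. In particular $f_\ell\le2\pi/(5\ell)$ for $\ell\ge6$. There are $\mathcal O(N/L)$ winding loops, so their total gain is at most $\mathcal O(N/L^2)$.

\subsection{A weighted Maxwell construction}

Suppose that the loops $C$ of every covering are given weights $w(C)\ge0$ which obey the sum rule
\begin{equation}
\sum_Cw(C)=N .
\label{eq:sum}
\end{equation}
The energy satisfies $E-\mu N_e\ge-N\gamma-\sum_C\delta_{\ell(C)}$. For any $p\ge0$, this reads
\begin{equation}
E\ \ge\ -N\left(2\rho\cos k+\gamma+p\right)+\sum_C\left[p\,w(C)-\delta_{\ell(C)}\right].
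\label{eq:master}
\end{equation}
We obtain the following criterion:
\begin{equation}
\delta_{\ell(C)}\le p\,w(C)\ \text{ for all contractible }C
\quad\Longrightarrow\quad
\varepsilon(\rho)\ge-2\rho\cos k-\gamma-p .
\label{eq:crit}
\end{equation}

The bound is saturated by any covering made of loops with $\delta_\ell=pw$ and of chains with $w=0$, filled up to $\mu$. Indeed, a chain of length $\ell$ with $\nu\ell+\mathcal O(1)$ electrons has grand potential $-\ell\gamma+\mathcal O(1/\ell)$. The energy of such a state therefore differs from the first term of Eq.~\eqref{eq:master} by $\mathcal O(N/L^2)$.

The choice $w=\ell$ is the construction of Ref.~\onlinecite{JPHM}. We now derive weights which take the lattice into account.

\section{Lattice constraints on loop coverings}\label{sec:constraints}

On each lattice we shall attach two \emph{contacts} to every hexagon. Each contact lies on a loop of the other color with $\ell>6$. If $C$ carries $m(C)$ contacts, the weights
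\begin{equation}
w=8\ \text{ for hexagons},\qquad w=\ell-m\ \text{ for all other loops}
\label{eq:w}
\end{equation}
obey Eq.~\eqref{eq:sum}. The task is to bound $\ell-m$ from below.

\subsection{Checkerboard}

A hexagon is the boundary of a $2\times1$ rectangle. Take it to be red, around $[0,2]\times[0,1]$. By the ice rule, a blue loop $C$ runs straight from $(1,-1)$ to $(1,2)$, as noticed in Ref.~\onlinecite{JPHM}. The contacts are the vertices $(1,0)$ and $(1,1)$. Squares and hexagons have no straight piece of three edges, and so carry no contact. Contacts are never corners of $C$, so $w$ is at least the number of corners. We now show that
\begin{equation}
w\ge8\ \text{ for contractible loops with }\ell\ge6,\qquad w\ge10\ \text{ for }\ell=12 .
\label{eq:w2}
\end{equation}

Suppose that $C$ turns immediately after a contact, say from $(1,2)$ towards $(2,2)$. The corner $(2,1)$ of the hexagon has blue edges to $(2,2)$ and $(3,1)$. Thus $C$ has three consecutive corners $(1,2)$, $(2,2)$, $(2,1)$, which include both a right and a left turn. We call this a \emph{hook}.

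Both $\ell$ and $m$ are even, so a violation of the first inequality requires $m>0$ and $w\le6$. The loop then has four or six corners.

With four corners, it is a rectangle and has no hook. No neighbor of a corner is then a contact, and a side with contacts has length at least 5. That side and the opposite one contain four neighbors of corners, which gives $w\ge8$.

With six corners, all other vertices must be contacts. A side with contacts then ends in two disjoint hooks, so $C$ has at least two left and two right turns. This is impossible, since a simple lattice polygon with six corners has five turns of one sense.

Now let $\ell=12$. By Pick's formula, $C$ encloses $5+I$ cells, where $I$ is the number of interior vertices. If $I>0$, there is a second blue loop inside $C$, so $I\ge4$. The only polygon of perimeter 12 and area at least 9 is the $3\times3$ square, which has $m=0$ by the argument above.

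If $I=0$, consider a hexagon crossed by $C$. One of its two cells lies inside $C$. So do the three neighbors of that cell across the red edges, which makes a group of four cells. Two red hexagons share no vertex, so two such groups share at most one cell and would need an area of at least 7. Hence $m\le2$, which completes the proof of Eq.~\eqref{eq:w2}.

\subsection{Pyrochlore}

We represent the diamond lattice by the points of $\mathbb Z^4$ whose coordinates sum to 1 or 2. The edge from $\mathbf x$ to $\mathbf x+\e_a$ has \emph{label} $a\in\{1,2,3,4\}$. Along a path, positive and negative steps alternate and successive labels differ. On a contractible loop, each label occurs equally often with both signs.

\subsubsection{Straight runs}

To each vertex of an oriented loop we assign the pair $(a,b)$ formed by the labels of its positive and negative step. A \emph{run} is a maximal sequence of vertices with the same pair. It is a straight piece of the pyrochlore loop, along $\e_a-\e_b$. Its length $s$ is its number of vertices, so that $\ell=\sum s$. We denote the number of runs by $R$.

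At a turn between two runs, exactly one entry of the pair changes. Two successive turns change the same entry if and only if the run between them has even length. The odd runs, whose number is even, thus divide the loop into \emph{stages}. Within a stage one entry is fixed, and this entry alternates from stage to stage.

On a contractible loop, a label which occurs as one entry must also occur as the other. This has three consequences.

(i) There are odd runs. Otherwise one entry is constant, and its value never occurs as the other entry.

(ii) There are more than two odd runs. Otherwise both have the same pair $(a,b)$. Every run then has first entry $a$ or second entry $b$, so $a$ is never a second entry.

(iii) If there are exactly four odd runs, there are at least four even runs. The odd runs have pairs $(a,b)$, $(a',b)$, $(a',b')$, $(a,b')$. Since $a\ne b,b'$, the label $a$ can be a second entry only in an even run of the stage with first entry $a'$. By symmetry, each of the four stages contains an even run.

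It follows that $R\ge6$. If $R=6$, all runs are odd and the two entries change alternately. The same requirement then forces the pairs to be $(a,b)$, $(c,b)$, $(c,a)$, $(b,a)$, $(b,c)$, $(a,c)$. The loop closes only if
\begin{equation}
s_1-s_4=s_5-s_2=s_3-s_6 .
\label{eq:close}
\end{equation}

\subsubsection{Hexagons}

Up to symmetry, a hexagon $H$ is therefore the loop
\[
\e_1,\ \ \e_1+\e_2,\ \ \e_2,\ \ \e_2+\e_3,\ \ \e_3,\ \ \e_3+\e_1 ,
\]
all of whose runs have length 1. Take it to be red. Its two \emph{apices} are $\e_4$ and the image of $\e_4$ under inversion through the center of $H$. A contact is a hexagon together with one of its apices, and it is carried by the blue loop $C$ through that apex.

The three paths $2\e_i,\ \e_i,\ \e_i+\e_4$ with $i=1,2,3$ are blue. Each ends next to the apex $\e_4$, which has two blue edges. This leaves two possibilities.

\emph{Type I.} The blue labels at $\e_4$ are $i$ and $4$. Then $\e_i$, $\e_i+\e_4$ and $\e_4$ are consecutive vertices of one run of $C$. We call $\e_i$ the \emph{foot} of the contact and $\e_i+\e_4$ its \emph{middle}.

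\emph{Type II.} The blue labels at $\e_4$ are $i,j\le3$. Then $C$ contains the label sequence $i,4,i,j,4,j$. The apex forms a run of length 1, which we call a \emph{cap}, between two runs of length at least 2. This contact has two feet, $\e_i$ and $\e_j$, each two steps from the cap.

In both cases $C$ is not a hexagon. A foot determines its red hexagon and its apex, so a vertex of $C$ is the foot of at most one contact. In particular, a cap belongs to only one contact.

Two contacts of type I cannot share their middle. The second would have foot $\e_4$ and apex $\e_i$. Its hexagon would be the image of $H$ under $i\leftrightarrow4$, a different red loop which also passes through $\e_j$ for $j\ne i,4$. A run with $s\ge2$ therefore carries at most $s-2$ contacts.

Call a run \emph{long} if $s\ge2$. Long runs contribute at least 2 to $w=\ell-m$, caps contribute 0, and the other runs contribute 1. Between successive long runs lies a gap, possibly empty, of runs of length 1. Let $G$ be the number of gaps which do not consist of a single cap. Then $G$ is the number of long runs minus the number of caps, so
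\begin{equation}
w\ge R+G\ge R .
\label{eq:RG}
\end{equation}
This also holds for winding loops with turns. For chains, the distinctness of the middles gives $w\ge0$.

We need one refinement: \emph{an odd long run between two caps contributes at least 3.} Number its vertices $1,\dots,s$. Vertices $2$ and $s-1$ are feet of two different contacts of type II, so $s\ge5$. A contact of type I whose middle is odd has an even foot. There are $(s-3)/2$ possible odd middles, but only $(s-5)/2$ even vertices remain as feet. One middle is thus unused.

We can now prove that on the pyrochlore lattice
\begin{equation}
w\ge8\ \text{ for every contractible loop.}
\label{eq:w3}
\end{equation}
Hexagons have $w=8$ by definition. Any other loop without long runs has $w=\ell\ge8$. For the rest, Eq.~\eqref{eq:RG} suffices if $R\ge8$. If $G=0$, long runs and caps alternate and $R$ is even, so it also suffices if $R=7$. It remains to treat $R=6$ with $G\le1$, where all runs are odd.

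If $G=0$, three long runs each lie between two caps, and $w\ge9$. If $G=1$, the long runs are, after renumbering, the runs $\{1\}$, $\{1,3\}$ or $\{1,3,5\}$. The first two cases give $s_1-s_4>0=s_5-s_2$, against Eq.~\eqref{eq:close}. In the third, run 3 lies between two caps, so $w\ge R+G+1=8$. This proves Eq.~\eqref{eq:w3}.

By the sum rule, \emph{an ice state of the pyrochlore has at most $N/8$ contractible loops}. In particular, hexagons cover at most three quarters of the sites.

\subsubsection{Octagons}

In an octagon, no label occurs twice with the same sign. Two such steps would leave at most one non-adjacent position of the opposite sign. Each label thus occurs once with each sign, three steps apart. There are two ways to pair the eight positions in this manner, and they differ by a shift of one step. Up to symmetry, the only octagon is therefore
\[
\e_1,\ \ \e_1+\e_2,\ \ \e_2,\ \ \e_2+\e_3,\ \ \e_3,\ \ \e_3+\e_4,\ \ \e_4,\ \ \e_4+\e_1 .
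\]

If it is red, the path $2\e_1,\ \e_1,\ \e_1+\e_3,\ \e_3,\ 2\e_3$ is blue. Hence $\e_1$ and $\e_3$ lie two steps apart in one blue run, and so do $\e_2$ and $\e_4$. We \emph{mark} these four vertices on their blue loops, and let $m'(C)$ count the marks on $C$. Octagons have no long run and carry no marks. The non-negative weights
\begin{equation}
w'=12\ \text{ for octagons},\qquad w'=\ell-m'\ \text{ for all other loops}
\end{equation}
thus obey Eq.~\eqref{eq:sum}.

The marks in a run come in disjoint pairs. An odd run therefore contributes at least 1 to $w'$, and a run of length 2 contributes 2. By (i)--(iii), a contractible loop has $w'\ge4$. Moreover, $w'<6$ requires four odd runs and at least four even runs of length at least 4, so that $\ell\ge20$. Hence
\begin{equation}
w'\ge6\ \text{ for }\ell\le18,\qquad w'\ge4\ \text{ for contractible loops with }\ell\ge20 .
\label{eq:w8}
\end{equation}

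\section{Phase diagrams}\label{sec:PD}

Define $\nu_b$ by $\cos\pi\nu_b=\sqrt2-1$, and let $\nu_c=k_c/\pi\simeq0.42253$. Equation~\eqref{eq:kc} states that $\gamma=\sqrt2-1$, which is the condition $\delta_6=\delta_8$. The Appendix proves the following inequalities.
\begin{itemize}
\item[(a)] At $\nu_b$: $\delta_8=2\delta_4>0$, and $\delta_\ell<\delta_8$ for $\ell\ne8$.
\item[(b)] For $\nu_c\le\nu\le\frac12$: $\delta_4<0<\delta_6$, and $\delta_8\le\delta_6$ with equality only at $\nu_c$. Also $\delta_{12}<\frac54\delta_6$, and $\delta_\ell<\delta_6$ for all other $\ell\ge10$.
\item[(c)] For $0<\nu\le\frac29$ and $\frac37\le\nu\le\frac12$: $\delta_6>0$, and $\delta_\ell<\delta_6$ for $\ell\ge8$.
\item[(d)] In an interval around $\nu=\frac14$: $\delta_{12}>0$, and $\delta_\ell/\ell<\delta_{12}/12$ for all other $\ell\ge6$.
\item[(e)] In an interval around $\nu=\frac38$: $\delta_8>0$, $\delta_\ell<\delta_8/2$ for all other $6\le\ell\le18$, and $\delta_\ell<\delta_8/3$ for $\ell\ge20$.
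\end{itemize}

\subsection{Checkerboard}

We use the weights~\eqref{eq:w}. By Eq.~\eqref{eq:w2}, the criterion~\eqref{eq:crit} holds at $\nu_b$ with $p=\delta_8/8$, because of (a). It holds for all $\nu\in[\nu_c,\frac12]$ with $p=\delta_6/8$, because of (b). We also have the trivial bound $\varepsilon\ge-2\rho$.

To saturate these bounds, cut the square lattice into vertical strips of width 1 or 2. Color the horizontal edges of successive strips alternately red and blue. On each line separating two strips, color the edge from $y$ to $y+1$ red for even $y$ and blue for odd $y$. Finally, give the central line of each strip of width 2 the color opposite to that of the strip. Every vertex obeys the ice rule. A narrow strip is a column of squares. A wide strip is a column of hexagons threaded by a chain.

\begin{figure}[t]
\centering
\setlength{\unitlength}{7mm}
\begin{picture}(8,5)
\thinlines
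\multiput(0,0)(1,0){9}{\line(0,1){5}}
\multiput(0,0)(0,1){6}{\line(1,0){8}}
\linethickness{2pt}
\multiput(0,0)(0,1){6}{\line(1,0){2}}
\multiput(4,0)(0,1){6}{\line(1,0){2}}
\multiput(0,0)(2,0){5}{\line(0,1){1}}
\multiput(0,2)(2,0){5}{\line(0,1){1}}
\multiput(0,4)(2,0){5}{\line(0,1){1}}
\multiput(3,0)(4,0){2}{\line(0,1){5}}
\end{picture}
\caption{The hexagon metal on the premedial square lattice. Thick edges are red and thin edges are blue. Each column of hexagons ($2\times1$ rectangles) is threaded by a chain of the other color.}
\label{fig:metal}
\end{figure}

\paragraph*{Squares and octagons.}
Narrow strips alone give the crystal of squares, with $\varepsilon=-2\rho$ up to $\rho=1/4$. Exchanging the colors around a cell bordered by four squares turns them into two octagons.~\cite{JPHM} A set of such cells with periods $(2,\pm2)$ borders each square exactly once, so any fraction of the squares can be converted. With one electron per square and three per octagon, the bound at $\nu_b$ is saturated for $1/4\le\rho\le3/8$.

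\paragraph*{The hexagon metal.}
Wide strips alone give $N/8$ hexagons, and $N/4$ sites on chains with $w=0$ (Fig.~\ref{fig:metal}). With three electrons per hexagon and the chains at filling $\nu$,
\begin{equation}
\rho=\frac38+\frac\nu4,\qquad \varepsilon=-\frac12-\frac{\sin\pi\nu}{2\pi}.
\label{eq:hex3}
\end{equation}
This saturates the bound for each $\nu\in[\nu_c,\frac12]$, and gives the last line of Eq.~\eqref{eq:main2}.

\paragraph*{Coexistence.}
At $\nu_c$, octagons also satisfy $\delta_\ell=pw$. Fill a fraction $x$ of the sample with macroscopic domains of wide strips. Fill the rest with narrow strips, and convert their squares into octagons. Only $\mathcal O(L)$ squares remain at the interfaces, so the bound is saturated up to an energy $\mathcal O(L)$. The density is $\rho=3/8+x\nu_c/4$. This gives the third line of Eq.~\eqref{eq:main2} and completes its proof.

The transition from the octagon crystal to the metal is thus of first order. It takes place at $\mu=-2\cos k_c\simeq-0.4820$.

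\subsection{Pyrochlore}

We view the diamond lattice along $[001]$. Its vertices are the integer points $(X,Y,Z)$ with
\[
(X,Y)\equiv(0,0),\ (1,0),\ (1,1),\ (0,1)\pmod 2\quad\text{for}\quad Z\equiv0,1,2,3\pmod 4 .
\]
\emph{Layer} $Z$ consists of the edges from level $Z$ to level $Z+1$. They change $X$ by $\pm1$ if $Z$ is even, and $Y$ by $\pm1$ if $Z$ is odd. Each layer is a family of parallel lines of pyrochlore sites. The sample has periods $(2L,\pm2L,0)$ and $(0,0,4L)$.

\subsubsection{The hexagon metal}

Forgetting $Z$ is the standard projection onto the square lattice. It is one-to-one on the four edges at each vertex, so every checkerboard ice state lifts to a pyrochlore ice state. A lifted path reverses its vertical direction when its projection goes straight, and keeps it at a corner. The boundary of a $2\times1$ rectangle has vertical steps $+,-,-,-,+,+$, up to an overall sign, and lifts to closed hexagons. Straight lines lift to chains.

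The lift of Fig.~\ref{fig:metal} thus has $N/8$ hexagons and $N/4$ sites on chains. It consists of $(001)$ sheets of hexagons, like the coverings of Refs.~\onlinecite{Lee,Schafer}, but with a layer of chains between successive sheets. It attains the maximal loop density $1/8$, and gives $\varepsilon=-2\rho$ for $\rho\le1/8$.

By Eq.~\eqref{eq:w3} and (c), the criterion~\eqref{eq:crit} holds with $p=\delta_6/8$ in two windows, and this state saturates it in both. For $\nu\ge3/7$ we recover Eq.~\eqref{eq:hex3}. For $\nu\le2/9$ each hexagon holds one electron, and
\begin{equation}
\rho=\frac18+\frac\nu4,\qquad \varepsilon=-\frac14-\frac{\sin\pi\nu}{2\pi}.
\end{equation}
These are the last and second lines of Eq.~\eqref{eq:main3}. The entropic regime of Ref.~\onlinecite{JPHM}, where every electron has a loop to itself, therefore ends exactly at $\rho=1/8$.

\subsubsection{A crystal of loops of length 12}

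We now denote the colors by $\pm1$. For each vertex $(X,Y,0)$, set $c=(-1)^{(X+Y)/2}$ and $\sigma=(-1)^{Y/2}$. From this vertex draw two ascending strands $\eta=\pm1$ of color $c$. Their horizontal steps in layers $0,\dots,5$ are
\begin{equation}
(\eta,0),\quad(0,\eta\sigma),\quad(c,0),\quad(0,c),\quad(-\eta,0),\quad(0,-\eta\sigma).
\end{equation}
They meet at $(X+c,Y+c,6)$ and form a loop of length 12. We check that these loops form an ice state.

The color $c$ alternates along each line of layer 0. Every vertex of level 1 thus receives one strand of each color.

In layers 1 to 4, the step equals $c$ times a sign which depends only on the line being followed. This is evident in layers 2 and 3. In layer 1, the line is at $X_1=X+\eta$, and $\eta\sigma=c\sin(\pi X_1/2)$. In layer 4, it is at $Y_4=Y+\eta\sigma+c$, and $-\eta=c\cos(\pi Y_4/2)$. The two colors therefore move in opposite directions on each line. By induction, every edge of these layers is used once, and every vertex of levels 1 to 5 carries one strand of each color.

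Finally, each vertex $(X',Y',6)$ is the top of exactly one loop, which uses both of its lower edges. That loop has color $+1$ if $X'+Y'\equiv2\pmod4$, and color $-1$ otherwise. The copy of the slab translated by $(1,-1,6)$ starts from the same vertices with the opposite colors. Stacking such copies gives an ice state in which \emph{all loops have length 12}.

With three electrons per loop, $\rho=1/4$ and $\varepsilon=-(1+\sqrt3)/6$. By (d), the criterion~\eqref{eq:crit} holds with $w=\ell$ and $p=\delta_{12}/12$. This insulating crystal is thus a ground state over a finite range of $\mu$.

\subsubsection{The octagon metal}

Let $\chi(X)=\sin(\pi X/2)$. Consider the $2\times2$ squares centered at odd $(X,Y)$ with $X\equiv Y\pmod4$, and give each the color $\chi(X)=\chi(Y)$. Their boundaries lift to octagons with corners at level 0, which cover layers $-1$ and $0$ exactly once. Two octagons sharing a corner have opposite colors.

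Give the line of layer 1 at position $X$ the color $-\chi(X)$, and the line of layer $-2$ at position $Y$ the color $-\chi(Y)$. The ice rule then holds at levels $-1$, $0$ and $1$. The lattice symmetry $(X,Y,Z)\mapsto(Y,X+1,Z+3)$ maps the colored layer $-2$ onto the colored layer 1. Iterating it extends the pattern to the whole lattice.

The result has $N/12$ octagons, and $N/3$ sites on chains with $w'=0$. With three electrons per octagon,
\begin{equation}
\rho=\frac14+\frac\nu3,\qquad\varepsilon=-\frac{1+\sqrt2}{6}-\frac{2\sin\pi\nu}{3\pi}.
\end{equation}
By Eq.~\eqref{eq:w8} and (e), the criterion~\eqref{eq:crit} holds around $\nu=3/8$ with the weights $w'$ and $p=\delta_8/12$. This state saturates it, which completes the proof of Eq.~\eqref{eq:main3}.

\section{Conducting channels}\label{sec:channels}

Could an insulating covering be degenerate with the hexagon metal? The last term of Eq.~\eqref{eq:master} excludes this.

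\subsection{Homogeneous regime}

Fix $\rho\in(\rho_c,\frac12]$ on the checkerboard, or $\rho\in(\frac18,\frac{13}{72}]\cup[\frac{27}{56},\frac12]$ on the pyrochlore. The inequalities (b) and (c) are then strict, and $f_\ell\to0$. There is thus a constant $\kappa>0$ such that $pw-\delta_\ell\ge\kappa w$ for every contractible loop other than a hexagon.

Winding loops gain at most $\mathcal O(N/L^2)$ in total, and the hexagon metal saturates the bound to the same accuracy. Hence every ground state satisfies
\begin{equation}
N-8N_6=\sum_{C:\ \ell\ne6}w(C)=\mathcal O(N/L^2).
\end{equation}
On both lattices, $w$ is at least the number of turns of a loop. The loops which are neither hexagons nor chains therefore consist of $\mathcal O(N/L^2)$ straight pieces, each of length $\mathcal O(L)$. It follows that $N/4+\mathcal O(N/L)$ sites lie on chains. A chain has length $2L$ on the checkerboard and $4L$ on the pyrochlore, so \emph{every} ground state contains
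\begin{equation}
\frac L2+\mathcal O(1)\ \text{ chains in 2D},\qquad L^2+\mathcal O(L)\ \text{ chains in 3D}.
\end{equation}
These numbers are proportional to the cross-section of the sample. They exceed by a factor of order $L$ the numbers of filaments found in the undoped Coulomb phase.~\cite{JPHM}

\subsection{Coexistence regime}

For $3/8<\rho\le\rho_c$ on the checkerboard, the same argument applies at $\nu_c$, with an excess energy $\mathcal O(L)$. Loops other than hexagons and octagons have total weight $\mathcal O(L)$, and there are $\mathcal O(L)$ of them. Setting $x=8N_6/N$, we have $8N_8=(1-x)N+\mathcal O(L)$. For any $k$, the energy of a ground state then obeys
\[
E/N\ge-2\rho\cos k-\gamma-\tfrac18\left[x\,\delta_6+(1-x)\,\delta_8\right]-\mathcal O(1/L).
\]
At $k_c$, the right-hand side tends to $\varepsilon(\rho)$, and its slope in $k$ is $2\sin k_c\,(\rho-3/8-x\nu_c/4)$. This slope must vanish as $L\to\infty$, since otherwise a nearby $k$ would give a larger bound. Thus $x\to(\rho-3/8)/(\rho_c-3/8)$.

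In every ground state, a fraction $x/4$ of the sites therefore lies on $\mathcal O(L)$ straight pieces, whose mean length is of order $L$. Loops of macroscopic length appear as soon as $\rho$ exceeds $3/8$.

\section{Summary and outlook}

We have determined the ground-state energy of the ice-rule double exchange model at all densities on the checkerboard, and in several density ranges on the pyrochlore. The lattice changes the nature of the answer. Electrons favor short closed-shell loops, but the densest packings of hexagons, and of pyrochlore octagons, leave straight chains between the rings. Where the unconstrained construction predicts a crystal of such rings, the ground state contains partially filled infinite chains.

Of the five pyrochlore crystals proposed in Ref.~\onlinecite{JPHM} for $\rho\le1/2$, the one at $1/4$ exists, while those at $1/6$, $3/8$ and $1/2$ give way to metals. We do not know whether an ice state with all loops of length 10 exists, which would settle $\rho=3/10$. The densities outside Eq.~\eqref{eq:main3} also remain open.

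Our results concern zero temperature and the limit $t\ll J_h\ll J$. At finite Hund coupling the loops are coupled to each other, and it would be interesting to know whether the chains then stay gapless.

\appendix

\section{Inequalities between the gains}

Table~\ref{tab} lists the values of the closed expressions~\eqref{eq:delta} and~\eqref{eq:f} that we use. Beyond these we need only the bound~\eqref{eq:f}, the decrease of $f_\ell$, and the fact that $\delta_\ell$ is continuous with
\begin{equation}
\frac{d\delta_\ell}{dk}=2\,(n_\ell-\ell\nu)\sin k .
\label{eq:der}
\end{equation}

\begin{table}[h]
\caption{The bound $f_\ell$ and the gains $\delta_\ell(\nu)$, rounded to four decimals. Blank entries are not needed.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{rrrrrrrr}
$\ell$ & $f_\ell$ & $\nu=2/9$ & $1/4$ & $\nu_b$ & $3/8$ & $\nu_c$ & $3/7$\\
\hline
4 & & & & $0.0602$ & & $-0.1388$ & \\
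6 & $0.1803$ & $0.0554$ & $0.0062$ & $-0.1523$ & $-0.1030$ & $0.0688$ & $0.0853$\\
8 & & & $-0.1871$ & $0.1204$ & $0.1231$ & $0.0688$ & \\
10 & $0.1059$ & $-0.0477$ & $0.0274$ & & $-0.0715$ & & \\
12 & & $0.0429$ & $0.0622$ & & $0.0235$ & $0.0837$ & $0.0798$\\
14 & $0.0752$ & & $0.0088$ & & $0.0549$ & $-0.1110$ & \\
16 & $0.0657$ & & & & $-0.1212$ & & \\
18 & $0.0584$ & & & & & & \\
20 & $0.0525$ & & & & $0.0109$ & & \\
22 & & & & & $-0.0295$ & & \\
24 & & & & & $0.0404$ & & \\
26 & $0.0403$ & & & & & &
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Statements (a), (d) and (e).}
The equality $\delta_8=2\delta_4$ at $\nu_b$ follows from Eq.~\eqref{eq:delta}. The inequalities for short loops are read from the table. Longer loops are covered by $f_{10}<\delta_8$ for (a), by $f_{16}/16<\delta_{12}/12$ for (d), and by $f_{18}<\delta_8/2$ and $f_{26}<\delta_8/3$ for (e). These are finitely many strict inequalities, so (d) and (e) extend to open intervals by continuity.

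\paragraph*{Statement (b), and (c) for $\nu\ge3/7$.}
For $\nu_c\le\nu<1/2$ we have $n_4=1$, $n_6=n_8=3$ and $n_{10}=n_{12}=5$. Since $\nu_c>5/12$, Eq.~\eqref{eq:der} shows that $\delta_6$ increases while $\delta_4$, $\delta_8$ and $\delta_{12}$ decrease. The claims for these lengths follow from the columns $\nu_c$ and $3/7$.

The difference $\delta_6-\delta_{10}$ decreases with $\nu$, and equals $f_6-f_{10}>0$ at $\nu=1/2$. The gain $\delta_{14}$ is negative and decreasing on $[\nu_c,3/7]$, and beyond this interval $\delta_{14}\le f_{14}<\delta_6(3/7)$. For $\ell\ge16$, we have $\delta_\ell\le f_{16}<\delta_6(\nu_c)$.

\paragraph*{Statement (c) for $\nu\le2/9$.}
If $\ell\nu\le2$, one electron is optimal and $\delta_\ell=\delta_6-(\ell-6)\gamma<\delta_6$. We may thus assume $\ell\nu>2$.

For $\nu\le1/6$, this gives $\pi/\ell<k/2$ and $\pi n_\ell/\ell<3k/2$. Equation~\eqref{eq:f} yields
\[
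\delta_\ell\le\frac k5\sin\frac{3k}2\le\frac3{10}\,k\sin k .
\]
Integrating Eq.~\eqref{eq:der} from 0 to $k$ with $\sin q\ge(q/k)\sin k$ gives
\[
\delta_6\ge(1-4\nu)\,k\sin k\ge\tfrac13\,k\sin k>\delta_\ell .
\]

For $1/6\le\nu\le2/9$, the gain $\delta_6$ decreases, so $\delta_6>0.055$. The gains $\delta_{10}$ and $\delta_{12}$ increase where $\ell\nu>2$, and are bounded by their values at $2/9$. For $\ell=14,16,18$, three electrons are optimal, so $\delta_\ell\le f_{14}\sin(3\pi/14)<0.047$. For $\ell\ge20$, we have $\delta_\ell\le f_{20}<0.053$.

\end{document}
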